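\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.375in, right=1.375in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vth}{\vartheta}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Instability of $C^{1,\alpha}$ singular solutions]{A short proof of the linear instability of $C^{1,\alpha}$ singular solutions to the 3D Euler and 2D Boussinesq equations}
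\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Hou proved that the $C^{1,\alpha}$ blowup solutions of the 3D Euler and 2D Boussinesq equations, constructed earlier by Elgindi, Elgindi--Ghoul--Masmoudi and themselves, are regular in the interior and linearly unstable. Their proof extends the nonlinear stability analysis of the blowup profile to $100$ derivatives and then constructs WKB solutions of the linearized equations. We give a short proof of their three main theorems that uses neither step. We pair a solution of the linearized equations with a thin jet carried by the flow. The pressure drops out, and the $L^2$ energy estimate controls the remaining terms. It follows that the growth factor in every $L^p$ is at least the compression of the flow along the boundary. This argument needs only a $C^1$ velocity. The interior regularity is proved separately, by difference quotients in Lagrangian coordinates. We also obtain a larger region of regularity in the cylinder and a larger range of weights in $\mathbb{R}^3$, which includes the unweighted norms.
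\end{abstract}

\maketitle

\section{Introduction}

Singularity formation in incompressible fluids is now understood in several settings with H\"older continuous vorticity. Elgindi \cite{E} constructed a self-similar blowup for the 3D axisymmetric Euler equations without swirl, and Elgindi, Ghoul and Masmoudi \cite{EGM} obtained from it blowup solutions of finite energy. Chen and Hou \cite{CH21} proved blowup from $C^{1,\al}$ data for the 3D Euler equations in a cylinder and for the 2D Boussinesq equations in a half plane, in the geometry proposed by Luo and Hou \cite{LH}. In these works the blowup profile is stable after a dynamic rescaling. In the original variables the picture is different. Vasseur and Vishik \cite{VV} showed that the linearized evolution around a sufficiently smooth Euler solution becomes unbounded if that solution blows up. Their method was adapted to axisymmetric flows in \cite{LVV} and to the Boussinesq equations in \cite{SZ}. It does not apply directly to a $C^{1,\al}$ velocity, and Chen and Hou \cite{CH24} extended it to the solutions of \cite{E,EGM,CH21}. The purpose of this paper is to give a simpler proof of the results of \cite{CH24}.

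We consider the 3D Euler equations
\begin{equation}\label{eq:euler}
u_t+u\cdot\na u+\na P=0,\qquad \dv u=0,
\end{equation}
and their linearization around a solution $u$,
\begin{equation}\label{eq:euler_lin}
v_t+u\cdot\na v+v\cdot\na u+\na q=0,\qquad \dv v=0 .
\end{equation}
The domain $D$ is either $\R^3$ or the cylinder $\{r\le 1,\ z\in\BT\}$ with $\BT=\R/2\mathbb{Z}$. Here $(r,\vth,z)$ are cylindrical coordinates. Velocities are always tangent to the boundary.

\subsection{Main results}
Let $X$ be the class of fields $u=u^re_r+u^\vth e_\vth+u^ze_z$ whose components depend only on $(r,z)$ and satisfy
\begin{equation}\label{eq:sym}\tag{Sym}
u^r,\ u^\vth \ \text{ even in } z,\qquad u^z\ \text{ odd in } z .
\end{equation}
As in \cite{LVV,CH24}, the growth factor of \eqref{eq:euler_lin} is
\[
\lambda^{sym}_{p,\sigma,D}(t)=\sup_{0\ne v_0\in H^1(D)\cap X}\frac{\|r^{-\sigma}v(t)\|_{L^p(D)}}{\|r^{-\sigma}v_0\|_{L^p(D)}},
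\]
where $v_0$ is divergence free and tangent to the boundary. Our first result concerns the solution of \cite{CH21} in the cylinder.

\begin{thm}\label{thm:HL}
There is $\al_0>0$ with the following property. For $0<\al<\al_0$, the equations \eqref{eq:euler} in the cylinder have a solution $u(t)\in X$, with $C^{1,\al}$ initial data of finite energy, that blows up at a finite time $T_*$. For every $k$, every $T<T_*$ and every compact $\Sigma\subset\{(r,z):0<r<1,\ z\neq0\}$, we have $u^r,u^\vth,u^z\in L^\infty([0,T];C^k(\Sigma))$. For all $p\in[1,\infty]$ and $\sigma\in\R$,
\[
\lim_{t\to T_*}\lambda^{sym}_{p,\sigma,D}(t)=\infty .
\]
\end{thm}

This contains \cite[Theorem 1]{CH24}, where $k=50$, $p<\infty$, and $\Sigma$ lies in a small ball around $(r,z)=(1,0)$. The second result concerns the solution of \cite{E,EGM}.

\begin{thm}\label{thm:R3}
There is $\al_0>0$ with the following property. For $0<\al<\al_0$, the equations \eqref{eq:euler} in $\R^3$ have a solution $u(t)\in X$ with $u^\vth\equiv0$, with $C^{1,\al}$ initial data of finite energy, that blows up at a finite time $T_*$. For every $T<T_*$ and every compact $\Sigma\subset\{(r,z):r>0,\ z\ne0\}$, we have $u^r,u^z\in L^\infty([0,T];C^{50}(\Sigma))$. For all $p\in[1,\infty]$ and $\sigma<\frac12$,
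\[
\lim_{t\to T_*}\lambda^{sym}_{p,\sigma,\R^3}(t)=\infty .
\]
\end{thm}

The range in \cite[Theorem 2]{CH24} is $2<p<\infty$ and $-2(p-1)/p<\sigma<-1$.

Finally, we consider the Boussinesq equations in $D=\R^2_+=\{y\ge0\}$,
\begin{equation}\label{eq:bous}
u_t+u\cdot\na u+\na P=-\theta e_2,\qquad \theta_t+u\cdot\na\theta=0,\qquad \dv u=0 .
\end{equation}
The vorticity $\om=\pa_yu_1-\pa_xu_2$ satisfies $\om_t+u\cdot\na\om=\theta_x$. The linearized equations are
\begin{equation}\label{eq:bous_lin}
v_t+u\cdot\na v+v\cdot\na u+\na q=-\eta e_2,\qquad \eta_t+u\cdot\na\eta+v\cdot\na\theta=0,\qquad \dv v=0 .
\end{equation}
Let $\gamma_p^{sym}(t)$ be the supremum of $\|v(t)\|_{L^p}+\|\eta(t)\|_{L^p}$ over data with $\|v_0\|_{L^p}+\|\eta_0\|_{L^p}\le1$ such that $v_1$ is odd in $x$ and $v_2,\eta$ are even in $x$.

\begin{thm}\label{thm:bous}
There is $\al_0>0$ with the following property. For $0<\al<\al_0$, the equations \eqref{eq:bous} have a solution that blows up at a finite time $T_*$, with $\om_0\in C_c^\al(\R^2_+)$ odd in $x$, $\theta_0\in C_c^{1,\al}(\R^2_+)$ even in $x$, and $u_0\in L^2$. For every $k$, every $T<T_*$ and every compact $\Sigma\subset\{x\ne0,\ y>0\}$, we have $u,\theta\in L^\infty([0,T];C^k(\Sigma))$. For all $p\in[1,\infty]$,
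\[
\lim_{t\to T_*}\gamma_p^{sym}(t)=\infty .
\]
\end{thm}

This contains \cite[Theorem 3]{CH24}. All our perturbations have smooth, compactly supported initial data, so the results do not depend on the regularity imposed in the suprema.

\subsection{Comparison with the earlier proofs}
Like \cite{CH24}, we take the existence of the singular solutions from \cite{CH21,EGM}. The statements we use are Theorems \ref{thm:CH} and \ref{thm:EGM} below. They concern the background solutions only and say nothing about \eqref{eq:euler_lin} or \eqref{eq:bous_lin}. We use no result of \cite{CH24,VV,LVV,SZ}.

The proof in \cite{CH24} has two parts. The first raises the weighted stability estimates of \cite{CH21} from order $3$ to order $100$, which gives the interior regularity. The second uses this regularity to run the geometric optics argument of \cite{VV,LVV}. It involves the bicharacteristics-amplitude ODEs and their conserved quantities, a localized velocity, axisymmetric phases and amplitudes, and $L^p$ estimates of the pressure. Later, Chen \cite{C} constructed variants of these solutions that are smooth away from the singular point, and propagated their smoothness by high order weighted H\"older estimates.

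Here the two parts are independent. The instability follows from Lemma \ref{lem:pair} and Proposition \ref{prop:lower}, which treat the three problems at once. The regularity follows from Proposition \ref{prop:reg}, which holds for any $C^{1,\al}$ solution and does not involve the blowup.

\subsection{Main ideas in the instability analysis}\mbox{}

\smallskip\noindent
{\bf Duality.} To bound a solution $v$ from below, we do not need to approximate it. We pair it with a divergence-free field $W$ that is frozen into the flow. The pressure does not contribute to this pairing. If the pairing is nearly constant and the flow shrinks $W$, then H\"older's inequality forces $v$ to grow.

\smallskip\noindent
{\bf A thin jet along the wall.} Two terms change the pairing. One involves the background vorticity. It vanishes if that vorticity is constant, so it is small when $W$ has small support. The other is the buoyancy or centrifugal force. It is normal to the wall, so it is small when $W$ is a thin jet along the wall. The blowup of \cite{CH21} compresses the wall, and therefore shrinks such a jet.

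\smallskip\noindent
{\bf Lagrangian regularity.} In Lagrangian coordinates the equations lose no derivatives and the smooth region does not move. A fixed cutoff function and Gronwall's inequality then propagate local smoothness.

\smallskip
These ideas have precedents. The pairing is a linearized form of Kelvin's circulation theorem. The introduction of \cite{VV} pairs $v$ with the vorticity, a particular frozen-in field, to bound the \emph{backward} evolution in $L^1$ from below. The amplification of velocity along a compressed direction is classical in rapid distortion theory \cite{BP} and in the theory of short wave instabilities \cite{FV,LiH}. The absence of derivative loss in Lagrangian coordinates goes back to Ebin and Marsden \cite{EM}, and Cauchy's formula is used as a div-curl system in \cite{FZ,CKV}. We regard Proposition \ref{prop:reg} as a local form of that principle and claim no novelty for it.

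\smallskip
Section \ref{sec:main} recalls the singular solutions and proves the main theorems. The regularity statement used there is proved in Section \ref{sec:reg}. Appendix \ref{app:L2} contains the standard $L^2$ theory of the linearized equations.

\section{Proof of main theorems}\label{sec:main}

\noindent
{\bf Notations.} We write $(\na u)_{ij}=\pa_ju_i$, so that $v\cdot\na u=(\na u)v$. In the plane, $J$ is the rotation by $\pi/2$ and $\na^\perp=J\na$. By a \emph{$C^{1,\al}$ solution on $[0,T_*)$} we mean one for which $u$ (and $\theta$) is bounded in $C^{1,\al}(D)$ and continuous in $C^1(D)$ on every interval $[0,T]$ with $T<T_*$. Its flow map $\Phi_t$ is a volume preserving diffeomorphism of $D$. The matrices $\na\Phi_t$ and $\na\Phi_t^{-1}$ are bounded in $C^\al$ for $t\le T$.

\subsection{Properties of the singular solutions}\label{sec:sing}
The approximate profile of \cite{CH21} is given for $x,y\ge0$ by
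\begin{equation}\label{eq:profile}
\bar\om=\frac{3\al}{c}\,\frac{x^\al}{(1+|(x,y)|^\al)^2},\qquad
\bar\theta=1+\frac{6\al}{c}\int_0^x\frac{s^\al\,ds}{(1+|(s,y)|^\al)^3},\qquad c=\frac{4}{\pi(2+\al)} .
\end{equation}
The function $\bar\om$ is extended to be odd in $x$, and $\bar\theta$ to be even. For the Boussinesq equations, set $(\zeta,\Theta)=(\om,\theta)$. For the Euler equations in the cylinder, set
\[
(x,y)=(z,1-r),\qquad (\zeta,\Theta)=\big(\om^\vth/r,\ (ru^\vth)^2\big).
\]
In both cases the wall is $\{y=0\}$ and $\Theta$ is transported by the flow.

\begin{known}[Chen--Hou \cite{CH21}]\label{thm:CH}
For all sufficiently small $\al>0$, each of these two problems has a $C^{1,\al}$ solution of finite energy on an interval $[0,T_*)$, $T_*<\infty$, with $\zeta$ odd and $\Theta$ even in $x$, and with the following properties.

\emph{(a)} Up to a dilation and positive constant factors, $\zeta_0$ and $\Theta_0$ are $\bar\om$ and $\bar\theta$ multiplied by smooth, compactly supported cutoff functions. In the cylinder, $u_0^\vth\ge0$, the cutoff of $\bar\theta$ is the square of a smooth nonnegative function, and the supports lie within distance $\frac12$ of $(r,z)=(1,0)$.

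\emph{(b)} There are positive functions $C_l(t),C_\om(t)$, with $C_\om(t)\to0$ as $t\to T_*$, and an absolute constant $K$ such that
\[
\big|C_\om(t)^2\,(\pa_x\Theta)(t,C_l(t)x,0)-\pa_x\bar\theta(x,0)\big|\le K\al^{3/2},\qquad 0\le x\le1,\quad t<T_* .
\]
\end{known}

These are the solutions of Theorems 1.1 and 1.2 of \cite{CH21}, constructed in Sections 8.6 and 9.3 there. We follow the corrected version, arXiv:1910.00173v4. Part (b) is the $O(\al^2)$ bound on the perturbation of the profile in the weighted space $\cH^3$, combined with the embedding $\|f\|_{L^\infty}\lesssim\al^{-1/2}\|f\|_{\cH^3}$ of \cite[Lemma 7.11]{CH21}.

We draw two conclusions. First, $\pa_x\bar\theta(1,0)=3\al/(4c)\ge\al$. For small $\al$, part (b) therefore gives
\begin{equation}\label{eq:wall_blowup}
\|\pa_x\Theta(t,\cdot,0)\|_{L^\infty}\ge\tfrac12\al\,C_\om(t)^{-2}\longrightarrow\infty\qquad\text{as } t\to T_* .
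\end{equation}
Second, $\bar\om$ and $\bar\theta$ are smooth in $\{x\ne0,\ y>0\}$. For $\bar\theta$, substitute $s=xs'$ in \eqref{eq:profile} and differentiate under the integral. Since $\bar\theta\ge1$, its square root is smooth there as well. Part (a) now shows that
\begin{equation}\label{eq:data_smooth}
\begin{aligned}
&\om_0,\ \theta_0\in C^\infty(\{x\ne0,\ y>0\})&&\text{in the half plane},\\
&\om_0=\om_0^\vth e_\vth+\na\times(u_0^\vth e_\vth)\in C^\infty(\{r<1,\ z\ne0\})&&\text{in the cylinder}.
\end{aligned}
\end{equation}

\begin{known}[Elgindi \cite{E}; Elgindi--Ghoul--Masmoudi \cite{EGM}]\label{thm:EGM}
For some $\al_1>0$, the equations \eqref{eq:euler} in $\R^3$ have a $C^{1,\al_1}$ solution $u(t)\in X$ of finite energy and without swirl on an interval $[0,T_*)$, $T_*<\infty$, such that in the quadrant $\{r>0,\ z>0\}$
\[
\om^\vth(t,r,z)=\ell(t)^{-1}\big(\bar w+\tilde w(t)\big)\big(\kappa(t)r,\kappa(t)z\big).
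\]
Here $\ell,\kappa>0$ and $\bar w\not\equiv0$. The functions $\bar w$ and $\tilde w(t)$ belong to $H^{60}_{\loc}$ of the open quadrant. As $t\to T_*$, we have $\ell(t)\to0$ and $\tilde w(t)\to0$ in $H^{60}_{\loc}$.
\end{known}

This is \cite[Theorems 1 and 2]{EGM} with $k=60$, together with the corollary of Theorem 2 and the data of Section 2.6 there. Their weighted norm $\cH^{60}$ controls the $H^{60}$ norm on compact subsets of the open quadrant. The Sobolev embedding in two dimensions gives
\begin{equation}\label{eq:R3_facts}
\om_0\in C^{58}(\{r>0,\ z\ne0\}),\qquad \|\om^\vth(t)\|_{L^\infty}\to\infty\quad\text{as }t\to T_* .
\end{equation}

The interior regularity of all three solutions will follow from the next proposition, which is proved in Section \ref{sec:reg}.

\begin{prop}\label{prop:reg}
Consider a $C^{1,\al}$ solution of \eqref{eq:euler} or \eqref{eq:bous} on $[0,T_*)$, with $0<\al<1$. Let $O$ be an open subset of the interior of $D$ with $\Phi_t(O)=O$ for all $t$, and let $N\ge1$. Assume that $\om_0$ (and $\na\theta_0$) belongs to $C^{N,\al}_{\loc}(O)$. Then $u$ (and $\theta$) belongs to $L^\infty([0,T];C^{N+1,\al}_{\loc}(O))$ for every $T<T_*$.
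\end{prop}

\subsection{A common planar form of the linearized equations}
By symmetry, each problem reduces to a planar domain $\Pi$ with a weight $\rho$ and a wall $\cW\subset\pa\Pi$. We use the following notation.
\[
\begin{array}{l|cccccc}
 & \Pi & \cW & \rho & U,\ V & n & f\\ \hline
\text{cylinder} & 0<r,z<1 & r=1,\ 0<z<1 & r & (u^r,u^z),\ (v^r,v^z) & e_r & 2u^\vth v^\vth/r\\
\R^3 & r,z>0 & \emptyset & r & (u^r,u^z),\ (v^r,v^z) & e_r & 2u^\vth v^\vth/r\\
\R^2_+ & x,y>0 & x>0,\ y=0 & 1 & u,\ v & e_2 & -\eta
\end{array}
\]
Let $d\mu$ be $\rho$ times the area element, and let $\|\cdot\|_p$ be the norm of $L^p(\Pi,\mu)$. The field $U$ is tangent to every side of $\Pi$, and $\dv(\rho U)=0$. Its flow $X_t$ therefore preserves $\Pi$, $\cW$ and $\mu$. In all three cases the linearized equations give
\begin{equation}\label{eq:planar}
V_t+U\cdot\na V+(\na U)V+\na q=fn,\qquad \dv(\rho V)=0 .
\end{equation}
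The constant vector $n$ is normal to the wall. Also, $f=0$ for an Euler solution without swirl.

Given $\phi_0\in C_c^\infty(\Pi)$, we take the initial data
\begin{equation}\label{eq:data}
V_0=\rho^{-1}\na^\perp\phi_0,\qquad v_0^\vth=0\ \text{ or }\ \eta_0=0,
\end{equation}
and extend it to $D$ by symmetry. It is smooth, divergence free, and supported away from the axis and the boundary. By Lemma \ref{lem:L2}, the solution keeps the symmetry, and $V\circ X_t$ is $C^1$ in time with values in $L^2(\mu)$. The same lemma and the bound $|u^\vth/r|\lesssim\|\na u\|_{L^\infty}$ give
\begin{equation}\label{eq:energy}
\|V(t)\|_2+\|f(t)\|_2\le C_T\|V_0\|_2,\qquad 0\le t\le T<T_* .
\end{equation}
Fix $p\in[1,\infty]$ and $\sigma\in\R$, and write $\Lambda(t)$ for $\lambda^{sym}_{p,\sigma,D}(t)$ or $\gamma_p^{sym}(t)$. For symmetric fields, the norms over $D$ and over $\Pi$ differ by a fixed factor. Hence
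\begin{equation}\label{eq:Lam}
\|\rho^{-\sigma}V(t)\|_p\le\Lambda(t)\,\|\rho^{-\sigma}V_0\|_p .
\end{equation}

\subsection{Pairing with a transported field}
Define
\[
\phi(t)=\phi_0\circ X_t^{-1},\qquad W=\rho^{-1}\na^\perp\phi,\qquad \Omega=\rho^{-1}(\pa_1U_2-\pa_2U_1).
\]
Then $\phi(t)\in C^1_c(\Pi)$ and $W(0)=V_0$. The function $\Omega$ is continuous on $[0,T_*)\times(\Pi\cup\cW)$.

\begin{lem}\label{lem:pair}
We have $W(t)\circ X_t=(\na X_t)V_0$. Moreover, for any function $b(t)$ of time alone,
\begin{equation}\label{eq:pair}
\frac{d}{dt}\int_\Pi V\cdot W\,d\mu=\int_\Pi\Big(f\,n\cdot W-(\Omega-b(t))\,V\cdot\na\phi\Big)\,d\mu .
\end{equation}
\end{lem}

\begin{proof}
Let $G=\na X_t$. Since $X_t$ preserves $\mu$, we have $\det G=\rho/(\rho\circ X_t)$. The chain rule gives $\na\phi\circ X_t=G^{-T}\na\phi_0$, and every invertible $2\times2$ matrix satisfies $JG^{-T}=GJ/\det G$. This proves the first claim. It implies $\pa_t(W\circ X_t)=((\na U)W)\circ X_t$. Differentiating the pairing in Lagrangian coordinates and using \eqref{eq:planar}, we get
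\[
\frac{d}{dt}\int V\cdot W\,d\mu=\int\Big(f\,n\cdot W-\na q\cdot W+V\cdot(\na U-\na U^T)W\Big)\,d\mu .
\]
The pressure term is the integral of $\na q\cdot\na^\perp\phi$ with respect to area, so it vanishes. Next, $\na U-\na U^T=\rho\Omega J$ and $\rho JW=-\na\phi$, so the last term is $-\Omega\,V\cdot\na\phi$. Finally, $\int V\cdot\na\phi\,d\mu=0$ because $\dv(\rho V)=0$. We may thus subtract $b(t)$ from $\Omega$.
\end{proof}

\subsection{Compression controls the growth factor}

\begin{prop}\label{prop:lower}
Let $T<T_*$, let $a$ be a point and let $e$ be a unit vector. Assume that either
\begin{itemize}
\item[(i)] $a\in\cW$ and $e$ is tangent to $\cW$, or
\item[(ii)] $a\in\Pi$ and $u$ is an Euler solution without swirl.
\end{itemize}
Then
\[
\Lambda(T)\ge\Big(\frac{\rho(a)}{\rho(X_T(a))}\Big)^{\sigma}\,\frac{1}{|\na X_T(a)\,e|} .
\]
\end{prop}

\begin{proof}
We may assume $\Lambda(T)<\infty$. Let $e'$ be a unit vector orthogonal to $e$, pointing into $\Pi$ in case (i). For small $\e>0$, the thin rectangle
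\[
R_\e=\{a+\e s_1e+\e^2s_2e':\ s\in(0,1)^2\}
\]
lies in $\Pi$. Set $m_\e=\mu(R_\e)=\mu(X_t(R_\e))$. Fix $\psi\in C_c^\infty((0,1)^2)$ such that $g=\pa_2\psi$ satisfies $|g|\le1$. In \eqref{eq:data} we take
\[
\phi_0=\pm\rho(a)\,\e^2\psi(s),
\]
with the sign for which $\pm Je'=e$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $\e\to0$ with $T$ and $\psi$ fixed, and they are uniform in $t\in[0,T]$.

We have $\na\phi_0=\pm\rho(a)(g\,e'+\e\,\pa_1\psi\,e)$. By Lemma \ref{lem:pair} and the continuity of $\na X_t$,
\begin{equation}\label{eq:jet}
V_0=g\,e+O(\e),\qquad W(t)\circ X_t=g\,\na X_t(a)e+o(1)\qquad\text{on }R_\e .
\end{equation}
Both fields vanish outside $R_\e$.

Apply \eqref{eq:pair} with $b(t)=\Omega(t,X_t(a))$. The integrand is supported in $X_t(R_\e)$, where $\Omega-b=o(1)$ and $|\na\phi|=\rho|W|=O(1)$. In case (i), the vector $\na X_t(a)e$ is tangent to the wall, so $n\cdot W=o(1)$ by \eqref{eq:jet}. In case (ii), $f=0$. The Cauchy--Schwarz inequality and \eqref{eq:energy} give, in both cases,
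\[
\Big|\frac{d}{dt}\int V\cdot W\,d\mu\Big|\le o(1)\,m_\e^{1/2}\big(\|V\|_2+\|f\|_2\big)=o(m_\e).
\]
Since $W(0)=V_0$, we obtain
\begin{equation}\label{eq:conserved}
\int V(T)\cdot W(T)\,d\mu=\|V_0\|_2^2+o(m_\e)=m_\e\Big(\int_{(0,1)^2}g^2\,ds+o(1)\Big).
\end{equation}
Let $p'$ be the conjugate exponent of $p$. By H\"older's inequality, \eqref{eq:Lam}, \eqref{eq:jet} and $|g|\le1$, the left side of \eqref{eq:conserved} is at most
\[
\Lambda(T)\,\|\rho^{-\sigma}V_0\|_p\,\|\rho^\sigma W(T)\|_{p'}
\le\Lambda(T)\,m_\e\Big(\rho(a)^{-\sigma}\rho(X_T(a))^\sigma\,|\na X_T(a)e|+o(1)\Big).
\]
Dividing by $m_\e$ and letting $\e\to0$ proves the proposition up to the factor $\int g^2\,ds$. This factor can be made arbitrarily close to $1$. Indeed, take $\psi=\psi_1(s_1)\psi_2(s_2)$, where $0\le\psi_1\le1$ approximates $1$ in $L^2$, and $\psi_2$ approximates $\min(s_2,1-s_2)$ in $H^1$ with $|\psi_2'|\le1$.
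\end{proof}

\subsection{Proof of Theorems \ref{thm:HL} and \ref{thm:bous}}
Take the solutions of Theorem \ref{thm:CH}. The flow preserves the wall and the symmetry set $\{x=0\}$, so it preserves the open sets in \eqref{eq:data_smooth}. Proposition \ref{prop:reg}, applied for every $N$, gives the stated regularity.

Let $a\in\cW$ and let $e$ be the unit vector in the $x$ direction. Differentiating the identity $\Theta(t,X_t(a))=\Theta_0(a)$ along the wall gives
\[
|\pa_x\Theta(t,X_t(a))|\;|\na X_t(a)e|=|\pa_x\Theta_0(a)| .
\]
Since $\rho=1$ on the wall, Proposition \ref{prop:lower}(i) yields
\[
|\pa_x\Theta(t,X_t(a))|\le\Lambda(t)\,|\pa_x\Theta_0(a)| .
\]
Take the supremum over $a\in\cW$. By symmetry and continuity this covers the whole wall, and we find
\[
\Lambda(t)\ge\frac{\|\pa_x\Theta(t,\cdot,0)\|_{L^\infty}}{\|\pa_x\Theta_0(\cdot,0)\|_{L^\infty}} .
\]
By \eqref{eq:wall_blowup}, the solution blows up at $T_*$ and $\Lambda(t)\to\infty$. \qed

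\subsection{Proof of Theorem \ref{thm:R3}}
Take the solution of Theorem \ref{thm:EGM} and set $\al_0=\al_1$. It is a $C^{1,\al}$ solution for every $\al<\al_0$. The set $\{r>0,\ z\ne0\}$ is invariant under the flow, so \eqref{eq:R3_facts} and Proposition \ref{prop:reg} with $N=50$ give the stated regularity.

Let $a\in\Pi$ and $L=\rho(X_t(a))/\rho(a)$. Since $\det\na X_t(a)=L^{-1}$, there is a unit vector $e$ with $|\na X_t(a)e|\le L^{-1/2}$. Proposition \ref{prop:lower}(ii) gives $\Lambda(t)\ge L^{1/2-\sigma}$. Without swirl, $\om^\vth/r$ is transported, so
\[
|\om^\vth(t,X_t(a))|=L\,|\om_0^\vth(a)|\le L\,\|\om_0^\vth\|_{L^\infty}.
\]
For $\sigma<\frac12$, taking the supremum over $a$ yields
\[
\Lambda(t)\ge\Big(\frac{\|\om^\vth(t)\|_{L^\infty}}{\|\om_0^\vth\|_{L^\infty}}\Big)^{\frac12-\sigma}.
\]
By \eqref{eq:R3_facts}, the solution blows up at $T_*$ and $\Lambda(t)\to\infty$. \qed

\section{Interior regularity of the singular solutions}\label{sec:reg}

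In this section we prove Proposition \ref{prop:reg}. We use Cartesian coordinates in $\R^d$, $d=2,3$, and we regard a solution in the cylinder as a periodic solution in the infinite cylinder. Constants may depend on the solution, on $T$ and on the cutoff function below.

For a matrix $M$, let $\cE(M)=(\tr M,\ M-M^T)$. Thus $\cE(\na w)$ consists of the divergence and the curl of $w$. If $w\in C^{1,\al}(\R^d;\R^d)$ is supported in a fixed bounded set, then
\begin{equation}\label{eq:schauder}
\|w\|_{C^{1,\al}}\le C\|\cE(\na w)\|_{C^\al}.
\end{equation}
This is the Schauder estimate for the Newtonian potential \cite[Chapter 4]{GT}, applied to the identity $\Delta w_i=\pa_i\dv w+\sum_j\pa_j(\pa_jw_i-\pa_iw_j)$.

\subsection{The equations in Lagrangian coordinates}
Let $F=\na\Phi_t$, and denote time derivatives by a dot. Then $\dot FF^{-1}=\na u\circ\Phi_t$. Since $\det F=1$, the entries of $F^{-1}$ are polynomials in those of $F$. The vorticity along trajectories is
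\[
\om\circ\Phi_t=F\om_0\quad\text{(Euler)},\qquad
\om\circ\Phi_t=\om_0+\int_0^t\na\theta_0\cdot F^{-1}e_1\,ds\quad\text{(Boussinesq)}.
\]
The first identity is Cauchy's formula \cite[Chapter 1]{MB}. The second follows from $\om_t+u\cdot\na\om=\theta_x$ and $\theta\circ\Phi_t=\theta_0$. Together with $\dv u=0$, they give in both cases
\begin{equation}\label{eq:lagr}
\cE(\dot FF^{-1})=P_1(F,\om_0)+\int_0^tP_2(F,\na\theta_0)\,ds,
\end{equation}
where $P_1,P_2$ are polynomial maps, and $P_2=0$ for the Euler equations.

\subsection{Proof of Proposition \ref{prop:reg}}
We prove by induction that
\begin{equation}\label{eq:induction}
\Phi,\ \dot\Phi\in L^\infty([0,T];C^{k,\al}_{\loc}(O)),\qquad 1\le k\le N+1 .
\end{equation}
The case $k=1$ holds for every $C^{1,\al}$ solution. Assume \eqref{eq:induction} for some $k\le N$.

Fix a ball $B\Subset O$ and $\chi\in C_c^\infty(B)$. Let $\delta_h$ be the difference quotient with step $h$ in a coordinate direction $e_j$, and let $\cD=\delta_h\pa^\beta$ with $|\beta|=k-1$. We call a function \emph{controlled} if it is bounded in $L^\infty([0,T];C^\al(B))$ uniformly for small $h$. By the assumptions, the following functions and their translates by $he_j$ are controlled:
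\begin{itemize}
\item $\cD\Phi$ and $\cD\dot\Phi$;
\item derivatives of $F,\dot F$ of order at most $k-1$, and difference quotients of those of order at most $k-2$;
\item derivatives of $\om_0,\na\theta_0$ of order at most $k-1$, and their difference quotients.
\end{itemize}
Apply $\cD$ to \eqref{eq:lagr}, using the Leibniz rule and $\delta_h(fg)=(\delta_hf)g+f(\cdot+he_j)\delta_hg$. Each term is either controlled, or linear in $\cD F$ or $\cD\dot F$ with controlled coefficients. The factor $\cD\dot F$ occurs only in $(\cD\dot F)F^{-1}$. Hence
\[
\cE\big((\cD\dot F)F^{-1}\big)=A_1\,\cD F+\int_0^tA_2\,\cD F\,ds+A_3,
\]
with controlled tensors $A_1,A_2,A_3$. Now set $Z=\chi\,\cD\Phi$. The difference $\na Z-\chi\,\cD F=\cD\Phi\otimes\na\chi$ is controlled, and so is $\na\dot Z-\chi\,\cD\dot F$. Multiplying the last equation by $\chi$, we get
\begin{equation}\label{eq:divcurl}
\big\|\cE(\na\dot Z\,F^{-1})(t)\big\|_{C^\al}\le C+C\sup_{s\le t}\|Z(s)\|_{C^{1,\al}},
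\end{equation}
with $C$ independent of $h$.

The field $w=\dot Z\circ\Phi_t^{-1}$ is compactly supported in $\Phi_t(B)$ and satisfies $\na w\circ\Phi_t=\na\dot Z\,F^{-1}$. Composition with $\Phi_t^{\pm1}$ is bounded on $C^\al$ and on $C^{1,\al}$, uniformly for $t\le T$. Also, $Z(0)$ equals $\chi e_j$ or $0$. Therefore \eqref{eq:schauder} and \eqref{eq:divcurl} give
\[
\|\dot Z(t)\|_{C^{1,\al}}\le C+C\int_0^t\|\dot Z(s)\|_{C^{1,\al}}\,ds .
\]
For each fixed $h\neq0$, the left side is bounded on $[0,T]$ by the induction hypothesis. Gronwall's inequality then bounds it independently of $h$. Letting $h\to0$, we find $\chi\,\pa_j\pa^\beta\dot\Phi\in L^\infty([0,T];C^{1,\al})$. Integration in time gives the same for $\Phi$. This proves \eqref{eq:induction} for $k+1$.

If $\Sigma\subset O$ is compact, then $\bigcup_{t\le T}\Phi_t^{-1}(\Sigma)$ is a compact subset of $O$. The identity $\na\Phi_t^{-1}=F^{-1}\circ\Phi_t^{-1}$ shows that $\Phi_t^{-1}$ also satisfies the bounds \eqref{eq:induction}. The proposition follows from $u=\dot\Phi\circ\Phi_t^{-1}$ and $\theta=\theta_0\circ\Phi_t^{-1}$. \qed

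\appendix
\section{The linearized equations in \texorpdfstring{$L^2$}{L2}}\label{app:L2}

For completeness, we check that the linearized problems are well posed around a $C^1$ background. Let $\BQ$ be the orthogonal projection of $L^2(D)$ onto gradients. The condition $\BQ v=0$ says that $v$ is divergence free and tangent to the boundary. For the Euler equations, omit $\eta$ and $\theta$ below.

\begin{lem}\label{lem:L2}
Let $T<T_*$ and $v_0,\eta_0\in L^2(D)$ with $\BQ v_0=0$. Then \eqref{eq:euler_lin}, respectively \eqref{eq:bous_lin}, has a unique solution with $v,\eta,\na q\in C([0,T];L^2)$ and $\BQ v=0$. It satisfies $v\circ\Phi_t\in C^1([0,T];L^2)$ and
\[
\|v(t)\|_{L^2}+\|\eta(t)\|_{L^2}\le C_T\big(\|v_0\|_{L^2}+\|\eta_0\|_{L^2}\big).
\]
It keeps every rotation or reflection symmetry shared by the data and the background.
\end{lem}

\begin{proof}
Since $\Phi$ is $C^1$ and preserves volume, the evolution equations are equivalent to
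\begin{equation}\label{eq:ode}
\pa_t(v\circ\Phi_t)=\big(-\eta e_2-(\na u)v-\na q\big)\circ\Phi_t,\qquad \pa_t(\eta\circ\Phi_t)=-(v\cdot\na\theta)\circ\Phi_t .
\end{equation}
Let $\psi=\psi_0\circ\Phi_t^{-1}$, where $\psi_0$ is $C^1$ up to the boundary and has compact support. Then $\pa_t(\na\psi\circ\Phi_t)=-((\na u)^T\na\psi)\circ\Phi_t$, so \eqref{eq:ode} implies
\[
\frac{d}{dt}\int_Dv\cdot\na\psi=-\int_D\big(\eta e_2+2(\na u)v+\na q\big)\cdot\na\psi .
\]
At each time, the fields $\na\psi$ are dense in the range of $\BQ$. Hence the condition $\BQ v=0$ persists if and only if $\na q=-\BQ(\eta e_2+2(\na u)v)$. With this pressure, \eqref{eq:ode} is a linear ODE in $L^2$ for $(v,\eta)\circ\Phi_t$, with bounded and strongly continuous coefficients. This gives existence, uniqueness and the estimate. The symmetries follow from uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} G. K. Batchelor and I. Proudman. The effect of rapid distortion of a fluid in turbulent motion. \emph{Quart. J. Mech. Appl. Math.} 7 (1954), 83--103.

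\bibitem{C} J. Chen. Remarks on the smoothness of the $C^{1,\alpha}$ asymptotically self-similar singularity in the 3D Euler and 2D Boussinesq equations. arXiv:2309.00150.

\bibitem{CH21} J. Chen and T. Y. Hou. Finite time blowup of 2D Boussinesq and 3D Euler equations with $C^{1,\alpha}$ velocity and boundary. \emph{Comm. Math. Phys.} 383 (2021), 1559--1667. Correction, \emph{ibid.} 399 (2023), 573--575. arXiv:1910.00173v4.

\bibitem{CH24} J. Chen and T. Y. Hou. On stability and instability of $C^{1,\alpha}$ singular solutions to the 3D Euler and 2D Boussinesq equations. \emph{Comm. Math. Phys.} 405 (2024). arXiv:2206.01296.

\bibitem{CKV} P. Constantin, I. Kukavica and V. Vicol. Contrast between Lagrangian and Eulerian analytic regularity properties of Euler equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1569--1588.

\bibitem{EM} D. G. Ebin and J. Marsden. Groups of diffeomorphisms and the motion of an incompressible fluid. \emph{Ann. of Math.} 92 (1970), 102--163.

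\bibitem{E} T. M. Elgindi. Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Ann. of Math.} 194 (2021), 647--727.

\bibitem{EGM} T. M. Elgindi, T.-E. Ghoul and N. Masmoudi. On the stability of self-similar blow-up for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$. \emph{Camb. J. Math.} 9 (2021), 1035--1075. arXiv:1910.14071.

\bibitem{FV} S. Friedlander and M. M. Vishik. Instability criteria for the flow of an inviscid incompressible fluid. \emph{Phys. Rev. Lett.} 66 (1991), 2204--2206.

\bibitem{FZ} U. Frisch and V. Zheligovsky. A very smooth ride in a rough sea. \emph{Comm. Math. Phys.} 326 (2014), 499--505.

\bibitem{GT} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{LVV} L. Lafleche, A. F. Vasseur and M. Vishik. Instability for axisymmetric blow-up solutions to incompressible Euler equations. \emph{J. Math. Pures Appl.} 155 (2021), 140--154.

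\bibitem{LiH} A. Lifschitz and E. Hameiri. Local stability conditions in fluid dynamics. \emph{Phys. Fluids A} 3 (1991), 2644--2651.

\bibitem{LH} G. Luo and T. Y. Hou. Potentially singular solutions of the 3D axisymmetric Euler equations. \emph{Proc. Natl. Acad. Sci. USA} 111 (2014), 12968--12973.

\bibitem{MB} A. J. Majda and A. L. Bertozzi. \emph{Vorticity and Incompressible Flow}. Cambridge University Press, 2002.

\bibitem{SZ} Shao and Zhang. Work on the instability of possible blow-up solutions to the 2D Boussinesq system (2022), as described in \cite{CH24}.

\bibitem{VV} A. F. Vasseur and M. Vishik. Blow-up solutions to 3D Euler are hydrodynamically unstable. \emph{Comm. Math. Phys.} 378 (2020), 557--568.

\end{thebibliography}

\end{document}
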